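# The genuine equivariant Taylor tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$ we construct a Taylor tower for functors of $G$-spaces whose first stage is genuine stabilization. We classify all of its layers by genuine $G$-spectra with a genuine action of the symmetric group. The tower converges exactly when Goodwillie's does. We compute the derivatives of the identity and prove an equivariant Arone–Mahowald theorem. As applications we answer Dotto's questions on the convergence of his Goodwillie tree and on the classification of $nG$-homogeneous functors.

## 1. Introduction

Let $G$ be a finite group with real regular representation $\rho$. Goodwillie's tower $P_n^{\mathrm{cl}}F$ [G3] makes sense for functors of $G$-spaces, but it starts with naive stabilization and its layers are not genuine $G$-spectra. The basic problem of equivariant calculus is to find a tower that starts with genuine stabilization and whose layers are classified by genuine spectra.

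### Previous results

The linear theory is due to Blumberg [Bl] and Dotto–Moi [DM]. Dotto [Do] constructed a $J$-excisive approximation $P_J$ for each finite $G$-set $J$. These form a "Goodwillie tree", in which degree is the number of orbits of $J$. He described the layers of the identity in this tree and left two problems open.

- He proved convergence for analytic functors that commute with fixed points, and asked about general functors [Do, Remark 2.41].
- He classified the "strongly homogeneous" functors. These correspond to naive $\Sigma_n$-actions and exclude the norms $X^{\wedge T}$. He only conjectured a classification of general homogeneous functors [Do, Remark 3.27(iv)].

Hilman and Linskens [HL] have since constructed excisive approximations for general parametrised posets and compared the resulting notions of linearity. There are also equivariant versions of Weiss calculus [BH, Y]. I know of no earlier classification of all the layers of a genuine Goodwillie tower above degree one.

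### New results

We measure degree by cardinality instead of by number of orbits. A *functor* means a $G$-functor from finite pointed $G$-spaces to $G$-spaces. In particular it can be evaluated on $H$-spaces for all $H\le G$ (see §2). It is *reduced* if $F(*)\simeq *$, and *classically $n$-excisive* if each $X\mapsto F(X)^H$ is $n$-excisive.

Let $T$ be a finite $H$-set. A $T$-cube is an $H$-diagram $U\mapsto Y_U$ on the subsets of $T$. Call it *strongly cocartesian* if each $Y_U$ is the pushout of
$$\textstyle\bigvee_{t\in U}Y_{\{t\}}\longleftarrow\bigvee_{t\in U}Y_\emptyset\longrightarrow Y_\emptyset ,$$
equivariantly for the stabilizer of $U$. This is the singleton condition used in degree one in [HL].

**Definition.** A functor is *genuinely $n$-excisive* if, for all $H\le G$ and all finite $H$-sets $T$ with $|T|>n$, it takes strongly cocartesian $T$-cubes to cartesian $T$-cubes.

**Theorem A (the tower).** *The inclusion of the genuinely $n$-excisive functors has a left adjoint $P_n$, given by formula (1) below. It commutes with restriction to subgroups, finite equivariant limits and filtered colimits. For reduced $F$ we have $P_1F\simeq\operatorname{colim}_k\Omega^{k\rho}F\Sigma^{k\rho}$. Moreover*
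$$\text{genuinely $n$-excisive}\ \Rightarrow\ \text{classically $n$-excisive}\ \Rightarrow\ \text{genuinely $n|G|$-excisive}.$$
*Hence the towers $\{P_nF\}$ and $\{P^{\mathrm{cl}}_nF\}$ are pro-equivalent for every $F$.*

Call $F$ *$n$-homogeneous* if $F\simeq P_nF$ and $P_{n-1}F\simeq *$. An $H$-set structure $T$ on $\mathbf n=\{1,\dots,n\}$ has a graph $\Gamma_T\le G\times\Sigma_n$, and these graphs form a family $\mathcal F_n$. Let $\mathrm{Sp}_{G,n}$ be the category of genuine $G\times\Sigma_n$-spectra up to $\mathcal F_n$-equivalence. The genuine homotopy orbits of $E\in \mathrm{Sp}_{G,n}$ are the $G$-spectrum
$$E_{h_G\Sigma_n}=(E\mathcal F_{n+}\wedge E)^{\Sigma_n}.$$
By the Adams isomorphism, this is $E\mathcal F_{n+}\wedge_{\Sigma_n}-$ on suspension spectra.

**Theorem B (the layers).** *For $n\ge1$, the construction*
$$E\longmapsto\big(X\mapsto\Omega^\infty(E\wedge X^{\wedge n})_{h_G\Sigma_n}\big)$$
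*is an equivalence from $\mathrm{Sp}_{G,n}$ to the $\infty$-category of pointed $n$-homogeneous functors. Every reduced $F$ has derivatives $\partial_nF\in\mathrm{Sp}_{G,n}$ and natural fibre sequences*
$$P_nF(X)\to P_{n-1}F(X)\to\Omega^\infty\Sigma(\partial_nF\wedge X^{\wedge n})_{h_G\Sigma_n}.$$

Let $\Pi_n$ be the poset of proper nontrivial partitions of $\mathbf n$. Put $\mathcal K_n=\Sigma|\Pi_n|^\diamond$, where $\diamond$ is unreduced suspension, and $\mathcal K_1=S^0$. Write $\mathcal K_T$ for its restriction along $\Gamma_T$, and $(-)^\vee$ for the genuine Spanier–Whitehead dual. Put
$$\mathbb D_n(X)=(\mathcal K_n^\vee\wedge X^{\wedge n})_{h_G\Sigma_n}.$$
For the trivial group this is the classical layer $\mathbb D_n^{\mathrm{cl}}$ of the identity [J, AM].

**Theorem C (the identity).**

1. *We have $\partial_n\mathrm{Id}\simeq\mathcal K_n^\vee$. The tower converges to $X$ if every $X^H$ is simply connected.*
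2. *The geometric fixed points of the layers are*
$$\Phi^H\mathbb D_n(X)\simeq\bigvee_{(L):\ m[H:L]=n}\big((\mathcal K_{H/L}^H)^\vee\wedge\mathbb D^{\mathrm{cl}}_m(X^L)\big)_{hW_HL},$$
*where $(L)$ runs over the conjugacy classes of subgroups of $H$ whose index divides $n$.*
3. *Let $G$ be a $p$-group and $V$ a representation with every $\dim V^L$ odd. Then $\mathbb D_n(S^V)$ is $p$-locally zero unless $n$ is a power of $p$. If $H$ is generated by $r$ elements, $h\geq 1$ and $k>h+r$, then $\Phi^H\mathbb D_{p^k}(S^V)$ is $K(h)$-acyclic.*

For the last theorem, let $\mathrm{Epi}$ be the $G$-category of finite $H$-sets and surjections, for varying $H\le G$. Let $\mathcal A_n\subset\mathrm{Epi}$ be the full $G$-subcategory of those $T$ with $|T/H|\ge n$ and $|T|>n$.

**Theorem D (Dotto's tree).**

1. *If $J$ has $n\ge1$ orbits, every classically $(n-1)$-excisive functor is $J$-excisive. Hence, for every $F$, every subtower of Dotto's tree is pro-equivalent to the classical tower.*
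2. *There is a natural equivalence $P_{nG}F\simeq P_nF\times_{P_nP^{\mathrm{cl}}_{n-1}F}P^{\mathrm{cl}}_{n-1}F$.*
3. *For $n\ge2$, cross effects identify the $nG$-homogeneous functors with values in $G$-spectra with the $G$-diagrams of genuine spectra on $\mathcal A_{n-1}$ that vanish on $\mathcal A_n$.*
4. *For $G=C_4$ there is a space-valued $2G$-homogeneous functor that does not lift to genuine $G$-spectra.*

The diagrams in part 3 are supported on the nontrivial $H$-sets with $n-1$ orbits and on the trivial set $\mathbf n$. This is a precise form of the classification Dotto predicted. Part 4 shows that the prediction fails for space-valued functors. It is also a counterexample to the delooping statement [Do, Theorem 3.12], which we do not use. All numbering in [Do] refers to the arXiv version.

### Method and credit

We iterate Goodwillie's operator $T_n$ over a free $G$-set, with $G$ permuting the iterations. We control the result by a weighted connectivity, the unstable analogue of slice connectivity [HY].

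Agreement to order $n$ is Goodwillie's idea [G3]. Applying it to corepresenting maps follows Weiss [W] and [ABFJ2], and delooping by Blakers–Massey follows [ABFJ1]. Proposition 5.2 is an equivariant form of a theorem of Dwyer–Rezk (see [AC]). Section 6 adapts Arone's derivatives of stable mapping spaces [Ar] and the tower $\Sigma^k\Sigma^\infty\Omega^k$ familiar from Kuhn's work [K].

## 2. Conventions

Categories are $\infty$-categories and equivariant spectra are genuine. A $G$-category is a functor from the opposite of the orbit category to categories, and a $G$-functor is a natural transformation. Let $\mathcal E_G$, $\mathcal E_{G*}$ and $\mathcal D_G$ be the categories of $G$-functors from finite pointed spaces to spaces, pointed spaces and spectra respectively. Dotto's homotopy functors determine such $G$-functors. We use the following standard facts [BDGNS, DM, LMS].

**(S1)** Via $F\mapsto F(X)^H$, the category $\mathcal E_G$ is the category of ordinary space-valued functors on the category of pairs $(G/H,X)$. Restriction $\mathcal E_G\to\mathcal E_H$ has a left adjoint, with
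$$(G\times_HF)(X)^K=\coprod_{gH\in(G/H)^K}F(g^{-1}X)^{g^{-1}Kg}.$$
For a finite pointed $H$-space $Y$, the functor $R_Y=\mathrm{Map}_*(Y,-)\in\mathcal E_H$ satisfies $\mathrm{Map}(G\times_HR_Y,F)\simeq F(Y)^H$.

**(S2)** The category $\mathcal D_G$ is the limit of $\cdots\to\mathcal E_{G*}\xrightarrow{\Omega^\rho}\mathcal E_{G*}$. Its limits and colimits are objectwise. Induction $G_+\wedge_H-$ is both left and right adjoint to restriction.

**(S3)** Limits and colimits over a finite $H$-poset $I$ are the equivariant ones. We have $(\operatorname{colim}_IZ)^H\simeq\operatorname{colim}_{I^H}Z^H$.

The Bousfield–Kan formula builds $(\lim_IZ)^H$ in finitely many steps, one for each orbit of chains $i_0<\dots<i_d$. If the chain has stabilizer $K$, the step is a base change of
$$\mathrm{Map}(\Delta^d,Z_{i_d}^K)\to\mathrm{Map}(\partial\Delta^d,Z_{i_d}^K).$$
This has three consequences.

- The functor $\lim_I$ commutes with filtered colimits.
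- A map $f$ of diagrams induces a $q$-connective map $(\lim_If)^H$ if each $f_{i_d}^K$ is $(q+d)$-connective.
- For spectra, $\Phi^H\lim_IZ\simeq\lim_{I^H}\Phi^HZ$, because the chains that are not fixed contribute induced spectra.

Here a space is *$q$-connective* if it is $(q-1)$-connected, and a map is $q$-connective if its fibres are. We write $\operatorname{con}$ for the largest such $q$. The letter $c$ denotes a constant, independent of the variable space, that may change from line to line.

**(S4)** We use the dual Blakers–Massey theorem [G2, Theorem 2.6]. Consider an ordinary $I$-cube of spaces. Suppose that for each nonempty $S\subset I$ the $S$-face through the terminal vertex is $k_S$-cartesian, with $k_S$ increasing in $S$. Then the cube is $k$-cocartesian, where $k$ is the minimum of $|I|-1+\sum_\alpha k_{S_\alpha}$ over the partitions $\{S_\alpha\}$ of $I$.

Finally, a cube that is constant in a nonempty invariant set of directions has trivial total fibre, written $\operatorname{tfib}$.

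## 3. Construction of the tower

Let $\mathcal P_n$ be the poset of nonempty subsets of $[n]=\{0,\dots,n\}$. For a finite set $U$, let $\widetilde U$ be the mapping cone of $U_+\to S^0$. Thus $X\wedge\widetilde U$ is the join $X*U$. For a finite $G$-set $A$ define
$$\tau_n^AF(X)=\lim_{U\in\mathcal P_n^A}F(X\wedge Z(U)),\qquad Z(U)=\bigwedge_{a\in A}\widetilde{U_a}.$$
The maps $S^0\to Z(U)$ give a map $t:F\to\tau_n^AF$, and $\tau_n^{A\sqcup B}=\tau_n^A\tau_n^B$. Put
$$P_nF=\operatorname{colim}_k\tau_n^{kG}F.\tag{1}$$
Using trivial $G$-sets instead gives $P_n^{\mathrm{cl}}$. By [G3, Theorem 1.8], that is the localization onto the classically $n$-excisive functors.

Since $G$ is a free $H$-set, $P_n$ commutes with restriction to $H$. By (S3) it commutes with finite equivariant limits, with $\Omega^V$ and with filtered colimits. It also commutes with precomposition by $-\wedge Y$.

Clearly $P_0F=F(*)$. For $n=1$, every $Z(U)$ is contractible except the top one, which is $S^\rho$. So $\tau_1^GF=\Omega^\rho F\Sigma^\rho$ for reduced $F$.

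Call $F$ *$n$-polynomial* if $t:F\to\tau_n^GF$ is an equivalence. Theorem 5.4 will show that this is the same as genuinely $n$-excisive.

For a map $f$ of $H$-spaces and a pointed $H$-space $X$, set
$$s(f)=\min_{K\le H}|K|\operatorname{con}(f^K),\qquad s(X)=s(X\to*),\qquad b(X)=\min_{K\le H}\operatorname{con}(X^K).$$
A map $f$ in $\mathcal E_G$ has *order $\ge n$* if $s(f(X))\ge n\,s(X)-c$ for all $H$ and $X$. Equivalently,
$$\operatorname{con}\big(f(X)^H\big)\ge n\,s(X)/|H|-c\quad\text{for all $H$ and $X$.}$$
Such maps are closed under composition, base change, cobase change, finite colimits and induction. A functor $F$ has order $\ge n$ if $F\to*$ does.

**Lemma 3.1.** (a) *If $f$ has order $\ge n+1$, then $P_nf$ is an equivalence.*

(b) *If there is a real $\alpha>n$ such that $\operatorname{con}(f(X)^H)\ge\alpha\,b(X)-c$ for all $H$ and $X$, then $P_n^{\mathrm{cl}}f$ is an equivalence.*

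*Proof.* (a) Consider a chain in $\mathcal P_n^{kG}$ with stabilizer $K\le H$ and top element $U$. It lies in $(\mathcal P_n^{kG})^K\cong\mathcal P_n^{k[G:K]}$, so its length is at most $nk[G:K]$.

For $L\le K$, the space $Z(U)^L$ is a smash product of $k[G:L]$ connected spaces. Hence the $K$-space $X\wedge Z(U)$ has $s\ge k|G|$. It follows that $f(X\wedge Z(U))^K$ is $((n+1)k[G:K]-c)$-connective. By (S3), $\tau_n^{kG}f(X)^H$ is $(k-c)$-connective. Now let $k\to\infty$.

(b) Chains in $\mathcal P_n^k$ have length at most $nk$, and $b(X\wedge Z(U))\ge k$. The $k$-th stage is therefore $((\alpha-n)k-c)$-connective. ∎

**Lemma 3.2.** *Let $Y$ be an ordinary $I$-cube of finite pointed $K$-spaces, and let $a_i\ge1$ for $i\in I$. Suppose that for each nonempty $S\subset I$, the space $Y_S$ is obtained from $\operatorname{colim}_{U\subsetneq S}Y_U$ by attaching finitely many cells whose isotropy groups have index at least $\sum_{i\in S}a_i$. Then, for all pointed $K$-spaces $W$, the map*
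$$\operatorname*{colim}_{\emptyset\ne U\subset I}\mathrm{Map}_*(Y_U,W)^K\to\mathrm{Map}_*(Y_\emptyset,W)^K$$
*is $\big((\sum_{i\in I}a_i)\,s(W)/|K|-c\big)$-connective.*

*Proof.* We have $\operatorname{con}(W^L)\ge[K:L]\,s(W)/|K|$. So the $S$-face of the cube of mapping spaces is $\big((\sum_{i\in S}a_i)s(W)/|K|-c\big)$-cartesian. Apply (S4). For bounded $s(W)$ the conclusion is vacuous once $c$ is large. ∎

We apply this to two kinds of maps in $\mathcal E_H$. For a strongly cocartesian $T$-cube $Y$, the map
$$w_Y:\operatorname*{colim}_{\emptyset\ne U\subset T}R_{Y_U}\to R_{Y_\emptyset}$$
corepresents the excision condition. For a finite pointed $H$-space $Y$, the map
$$v_Y:\operatorname*{colim}_{U\in\mathcal P_n^G}R_{Y\wedge Z(U)}\to R_Y$$
corepresents $t:F(Y)^H\to\tau_n^GF(Y)^H$.

**Lemma 3.3.** *The map $w_Y$ has order $\ge|T|$, and $v_Y$ has order $\ge n+1$.*

*Proof.* Let $K\le H$ and let $X$ be a finite pointed $K$-space.

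On $K$-fixed points, $w_Y(X)$ involves only the $K$-invariant subsets of $T$. These index an ordinary strongly cocartesian $T/K$-cube. For an orbit $o=Kt$, the space $Y_o$ is obtained from $Y_\emptyset$ by attaching cells induced from the stabilizer $K_t$. Apply Lemma 3.2 with $a_o=|o|$.

For $v_Y$, first consider the $[n]$-cube of $K$-spaces $U\mapsto\widetilde U^{\wedge K}$. The complex $\widetilde U$ has one vertex $v$ besides the basepoint, and one edge for each element of $U$. So the product cells of $\widetilde S^{\wedge K}$ are indexed by functions $\sigma:K\to S\sqcup\{v\}$.

Such a cell comes from no proper subset of $S$ exactly when $S\subset\operatorname{im}\sigma$. The function $\sigma$ is constant on the cosets of its stabilizer, so in that case the stabilizer has index at least $|S|$. After subdivision, Lemma 3.2 therefore applies to this cube with all $a_i=1$.

Now put $r=[G:K]$. The map $v_Y(X)^K$ is
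$$\operatorname*{colim}_{(U_1,\dots,U_r)\in\mathcal P_n^r}\mathrm{Map}_*\big(Y\wedge\widetilde U_1^{\wedge K}\wedge\dots\wedge\widetilde U_r^{\wedge K},X\big)^K\to\mathrm{Map}_*(Y,X)^K.$$
Remove the variables $U_i$ one at a time. Each step is a colimit of maps of the kind just considered, with $W=\mathrm{Map}_*(Y',X)$ and $Y'$ in a fixed finite list of finite complexes. Since $s(W)\ge s(X)-c$, each step is $((n+1)s(X)/|K|-c)$-connective. ∎

**Proposition 3.4.** *The map $F\to P_nF$ is the universal map to an $n$-polynomial functor. It is a filtered colimit of maps $F\to F_\alpha$ of order $\ge n+1$.*

*Proof.* Let $\mathcal V$ be the set of maps $G\times_Hv_Y$ together with their iterated codiagonals. These are maps of order $\ge n+1$ between compact objects. A functor is $n$-polynomial if and only if it has the extension property with respect to $\mathcal V$. Call $f$ a *local equivalence* if $\mathrm{Map}(f,E)$ is an equivalence for all $n$-polynomial $E$.

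Let $\mathcal I$ be the category of those compact objects $F\to F'$ of $(\mathcal E_G)_{F/}$ that are local equivalences of order $\ge n+1$. It is essentially small and closed under finite colimits, hence filtered. Its colimit $F\to F_\infty$ is a local equivalence.

Let $A\to B$ belong to $\mathcal V$. Any map $A\to F_\infty$ factors through some $F'\in\mathcal I$, and $F'\sqcup_AB$ lies in $\mathcal I$. So the map extends over $B$. Thus $F_\infty$ is $n$-polynomial, and it has the required universal property. By Lemma 3.1(a), we have $P_nF\simeq P_nF_\infty\simeq F_\infty$ under $F$. ∎

**Corollary 3.5.** *An $n$-polynomial functor is $(n+1)$-polynomial, and*
$$n\text{-polynomial}\Rightarrow\text{genuinely $n$-excisive}\Rightarrow\text{classically $n$-excisive}\Rightarrow n|G|\text{-polynomial}.$$

*Proof.* An $n$-polynomial functor is local for all maps of order $\ge n+1$. With Lemma 3.3, this gives the first assertion and the first implication. The second implication is the case of trivial $T$.

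For the third, note that $s(X)\ge b(X)$. So a map of order $\ge n|G|+1$ satisfies Lemma 3.1(b) with $\alpha=n+1/|G|$. Classically $n$-excisive functors are therefore local for the maps $G\times_Hv_Y$ of degree $n|G|$. ∎

Formula (1) also defines $P_n$ on $\mathcal E_{G*}$ and $\mathcal D_G$. It commutes with forgetting the basepoint and with every $\Omega^\infty\Sigma^{k\rho}$. These functors jointly detect equivalences. Hence $P_n$ is again the localization onto the $n$-polynomial functors, and Corollary 3.5 still holds. We write $D_nF$ for the fibre of $P_nF\to P_{n-1}F$.

## 4. Delooping

**Lemma 4.1.** *Let $n\ge1$ and let $F\in\mathcal E_{G*}$ satisfy $P_{n-1}F\simeq*$. For every representation $V$, the maps $F\to\Omega^V\Sigma^VF$ and $\Sigma^V\Omega^VF\to F$ are $P_n$-equivalences.*

*Proof.* Let $W$ be a pointed $H$-space. The cells of $S^V$ outside $S^{V^H}$ have isotropy of index at least $2$. So the restriction map
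$$(\Omega^VW)^H\to\Omega^{V^H}(W^H)$$
is $(2s(W)/|H|-c)$-connective. The same bound holds for $\Sigma^VW$ in place of $W$. Combine this with the ordinary Freudenthal estimates for the unit and counit at $W^H$. It follows that both $W\to\Omega^V\Sigma^VW$ and $\Sigma^V\Omega^VW\to W$ have $s\ge2s(W)-c$.

If $F$ has order $\ge n$, the two maps in the statement therefore have order $\ge2n\ge n+1$, and Lemma 3.1 applies.

In general, Proposition 3.4 writes $F\to*$ as a filtered colimit of maps $F\to F_\alpha$ of order $\ge n$. Then $F$ is the filtered colimit of their fibres, which have order $\ge n$. All the constructions involved commute with filtered colimits. ∎

**Theorem 4.2.** *For $n\ge1$, the functor $\Omega^\infty$ is an equivalence from the $n$-homogeneous objects of $\mathcal D_G$ to those of $\mathcal E_{G*}$.*

*Proof.* The functor $\Omega^\rho$ commutes with every $P_m$. So its left adjoint $\Sigma^\rho$ preserves $P_m$-equivalences. Hence $P_n\Sigma^\rho$ and $\Omega^\rho$ are adjoint endofunctors of the $n$-homogeneous objects of $\mathcal E_{G*}$. By Lemma 4.1 their unit and counit are equivalences. By (S2), the $n$-homogeneous objects of $\mathcal D_G$ form the limit of a tower of these equivalences. ∎

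**Proposition 4.3.** *For reduced $F$ and $n\ge1$, there is a natural fibre sequence $P_nF\to P_{n-1}F\to BD_nF$ with $BD_nF$ $n$-homogeneous. In particular, if $D_nF\simeq*$ then $P_nF\simeq P_{n-1}F$.*

*Proof.* By Proposition 3.4, the maps $F\to P_{n-1}F$ and $F\to P_0F=*$ are filtered colimits of maps $F\to F_\alpha$ and $F\to F'_\beta$ of orders $\ge n$ and $\ge1$. Apply the ordinary Blakers–Massey theorem on each fixed-point space. It shows that
$$F\to F_\alpha\times_{F_\alpha\sqcup_FF'_\beta}F'_\beta$$
has order $\ge n+1$.

Let $C$ be the cofibre of $F\to P_{n-1}F$. Passing to the colimit, we find that $F\to\operatorname{fib}(P_{n-1}F\to C)$ is a $P_n$-equivalence. Also $P_{n-1}C\simeq*$, since $*\to C$ is a cobase change of a $P_{n-1}$-equivalence. Put $BD_nF=P_nC$.

By Theorem 4.2, $\Omega$ is an equivalence on $n$-homogeneous functors. This gives the last assertion. ∎

## 5. Classification

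For a finite $H$-set $T$ and a pointed or spectrum-valued $F$, define the $H$-functors
$$N_T(X)=\Sigma^\infty X^{\wedge T},\qquad C_TF(X)=\operatorname*{tfib}_{U\subset T}F\big(X\wedge(T\setminus U)_+\big).$$
The maps in the cube are the projections. Put $\mathrm{cr}_TF=C_TF(S^0)$.

The cube $U\mapsto X\wedge(T\setminus U)_+$ is strongly cocartesian. So $C_TF$ is trivial if $F$ is genuinely $n$-excisive and $|T|>n$.

The total cofibre of the cube of products $\Sigma^\infty_+X^{T\setminus U}$ is $N_T(X)$. By Yoneda, for $F\in\mathcal D_G$,
$$\mathrm{map}(G_+\wedge_HN_T,F)\simeq(\mathrm{cr}_TF)^H.\tag{2}$$
In particular $G_+\wedge_HN_T$ is compact. If $S$ is another finite $H$-set, then
$$\mathrm{cr}_TN_S\simeq\Sigma^\infty_+\mathrm{Epi}(S,T),\tag{3}$$
where $H$ acts on the set of all surjections. Indeed, the defining cube is an indexed sum over the functions $f:S\to T$. The summand of $f$ is constant in the directions $T\setminus\operatorname{im}f$. If $f$ is surjective, the summand is concentrated at the initial vertex.

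**Lemma 5.1.** (a) *The functor $G_+\wedge_HN_T$ is $|T|$-homogeneous.*

(b) *A polynomial $F\in\mathcal D_G$ with $\mathrm{cr}_TF=0$ for all $H$ and $T$ is zero.*

*Proof.* (a) Let $n=|T|$ and $K\le H$. The group $K$ acts freely on $G\times T$. By (S3), the map $\Phi^Kt:\Phi^KN_T\to\Phi^K\tau_n^GN_T$ is therefore the smash product of $\Phi^KN_T$ with the $[G:K]$-th smash power of
$$\mathbb S\to\lim_{U\in\mathcal P_n}\Sigma^\infty\widetilde U^{\wedge n}.$$
This is an equivalence, because the nonequivariant functor $\Sigma^\infty X^{\wedge n}$ is $n$-excisive. So $N_T$ is $n$-polynomial.

Induction preserves $n$-polynomial functors, since its left adjoint, restriction, preserves $P_n$-equivalences. Finally, (2) shows that $G_+\wedge_HN_T$ has no nonzero maps to $(n-1)$-polynomial functors.

(b) Induction on $|T|$ gives $F(T_+)=0$ for all $T$. The functor $X\mapsto F(X)^H$ is classically $m$-excisive for some $m$. If $m\ge1$, its ordinary $m$-th cross effect is exact in each variable and vanishes on tuples of finite pointed $H$-sets. So this cross effect is zero, and the functor is $(m-1)$-excisive ([G3, §3], [HA, §6.1.4]). Continuing down to $m=0$ shows that it is zero. ∎

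For a full $G$-subcategory $\mathcal A\subset\mathrm{Epi}$, let $\langle\mathcal A\rangle\subset\mathcal D_G$ be the localizing subcategory generated by the $G_+\wedge_HN_T$ with $T\in\mathcal A$. Diagonal maps make $N_T$ contravariant in surjections. So $T\mapsto\mathrm{cr}_TF$ is a $G$-diagram of spectra on $\mathrm{Epi}$.

**Proposition 5.2.** (a) *The functor $\mathrm{cr}:\langle\mathcal A\rangle\to\mathrm{Fun}_G(\mathcal A,\mathrm{Sp})$ is an equivalence.*

(b) *Suppose that $F$ is polynomial or lies in $\langle\mathrm{Epi}\rangle$. If $\mathrm{cr}_TF=0$ for $|T|>n$, then $F\in\langle|T|\le n\rangle$.*

(c) *The $n$-polynomial objects of $\mathcal D_G$ form $\langle|T|\le n\rangle$. The $n$-homogeneous objects form $\langle|T|=n\rangle$.*

*Proof.* (a) The functor $\mathrm{cr}:\mathcal D_G\to\mathrm{Fun}_G(\mathcal A,\mathrm{Sp})$ preserves limits, colimits and induction. By (2), its left adjoint sends the generator $G_+\wedge_H\Sigma^\infty_+\mathrm{Epi}(S,-)$ to $G_+\wedge_HN_S$. By (3), the unit is an equivalence on these generators, hence everywhere. So the left adjoint is fully faithful, with image $\langle\mathcal A\rangle$.

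(b) Let $F'\to F$ be the coreflection into $\langle|T|\le n\rangle$. By Lemma 5.1(a), $F'$ is $n$-polynomial. The cofibre has $\mathrm{cr}_T=0$ for $|T|\le n$ by (2). It has $\mathrm{cr}_T=0$ for $|T|>n$ because $F$ and $F'$ do. So the cofibre is zero, by Lemma 5.1(b) in the first case and by (a) in the second.

(c) The first statement follows from (b). Let $F$ be $n$-homogeneous. The cofibre of its coreflection into $\langle|T|=n\rangle$ is $n$-homogeneous and has $\mathrm{cr}_T=0$ for $|T|\ge n$. By (b) this cofibre is $(n-1)$-polynomial, hence zero. ∎

Using $E\mathcal F_{n+}\wedge-$, identify $\mathrm{Sp}_{G,n}$ with the localizing subcategory of $G\times\Sigma_n$-spectra generated by the orbits $(G\times\Sigma_n)/\Gamma_T$. For $E$ in this subcategory, let $E_T$ be its restriction to $\Gamma_T\cong H$, and put
$$\Theta E(X)=(E\wedge X^{\wedge n})^{\Sigma_n}.$$

Let $|T|=n$, and let $B=\mathrm{Bij}(\mathbf n,T)\cong(H\times\Sigma_n)/\Gamma_T$. Formula (3) for the group $H\times\Sigma_n$, followed by the Wirthmüller isomorphism, gives
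$$C_T\Theta E(X)\simeq(E\wedge X^{\wedge n}\wedge B_+)^{\Sigma_n}\simeq E_T\wedge X^{\wedge T}.\tag{4}$$

**Theorem 5.3.** *The functor $\Theta$ is an equivalence from $\mathrm{Sp}_{G,n}$ to the $n$-homogeneous objects of $\mathcal D_G$.*

*Proof.* The functor $\Theta$ preserves colimits and commutes with restriction and induction. For $\Sigma_n$-free pointed spaces $Y$ there is the natural Adams isomorphism $\Sigma^\infty(Y/\Sigma_n)\simeq(\Sigma^\infty Y)^{\Sigma_n}$ [LMS, II.7]. It gives
$$\Theta\big(\Sigma^\infty_+(G\times\Sigma_n)/\Gamma_T\big)\simeq G_+\wedge_HN_T.$$
By Proposition 5.2(c), $\Theta$ lands in the $n$-homogeneous functors and its image generates them.

It remains to show that $\Theta$ is fully faithful on maps out of a generator. By adjunction we may assume $H=G$, so that the generator is $\Sigma^\infty_+B$. By (2) and (4), the map to be checked is
$$\mathrm{map}(\Sigma^\infty_+B,E)\to\mathrm{map}(N_T,\Theta E)\simeq(E\wedge B_+)^{G\times\Sigma_n}.$$
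It is natural in $E$, so it is determined by the image of the identity of $\Sigma^\infty_+B$.

That image is the point $\mathrm{id}_T$ of $\mathrm{Bij}(T,T)=(B\times B)/\Sigma_n$. By naturality of the Adams isomorphism for the diagonal of $B$, it corresponds to
$$\mathbb S\xrightarrow{\text{transfer}}\Sigma^\infty_+B\xrightarrow{\Delta}\Sigma^\infty_+(B\times B).$$
This is the coevaluation of the self-duality of $\Sigma^\infty_+B$. Hence the map is an equivalence. ∎

Define $\partial_nF$ by $D_nF\simeq\Omega^\infty\Theta\partial_nF$, or by $D_nF\simeq\Theta\partial_nF$ for $F\in\mathcal D_G$. **Theorem B** now follows from Theorems 4.2 and 5.3 and Proposition 4.3.

Write $\partial_TF=(\partial_nF)_T$ for $|T|=n$. The functor $C_T$ commutes with every $P_m$ and kills $(n-1)$-polynomial functors. So (4) gives
$$P_{n-1}C_TF\simeq*,\qquad P_nC_TF\simeq C_TD_nF\simeq\Omega^\infty(\partial_TF\wedge N_T).\tag{5}$$
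The same holds without $\Omega^\infty$ in the spectrum-valued case.

**Theorem 5.4.** *Every genuinely $n$-excisive functor is $n$-polynomial.*

*Proof.* Let $F$ be genuinely $n$-excisive, and suppose first that it is reduced. By Corollary 3.5, $F\simeq P_{n|G|}F$.

If $|T|=m>n$, then $C_TF\simeq*$. Evaluating (5) on all the spheres $S^{k\rho}$ shows that $\partial_TF=0$. Thus $\partial_mF=0$. Proposition 4.3 now gives $P_mF\simeq P_{m-1}F$ for all $m>n$, so $F\simeq P_nF$.

In general, $F\to P_nF$ is a map over the constant functor $F(*)$. For $y\in F(*)^H$, the fibre $F_y$ is a reduced, genuinely $n$-excisive $H$-functor, and $(P_nF)_y\simeq P_n(F_y)$. So $F(X)^H\to P_nF(X)^H$ is an equivalence on every fibre over $F(*)^H$. ∎

Together with §3, this proves **Theorem A**.

We will also need the standard formula for the geometric fixed points of orbits by a free action [Do, Remark 2.43]:
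$$\Phi^H\Theta E(X)\simeq\bigvee_{[T]}\big(\Phi^HE_T\wedge(X^{\wedge T})^H\big)_{h\mathrm{Aut}_H(T)}.\tag{6}$$
The sum is over the isomorphism classes of $H$-sets of cardinality $n$.

## 6. The derivatives of the identity

We first express unstable derivatives in terms of stable ones. For reduced $F$, put
$$F_k=\Sigma^{k\rho}\Sigma^\infty\Omega^{k\rho}F.$$
The counits make these into a tower in $\mathcal D_G$. We have $\partial_n\Omega^{k\rho}F\simeq\Sigma^{-k\rho}\partial_nF$. So the units $\Omega^{k\rho}F\to\Omega^\infty\Sigma^\infty\Omega^{k\rho}F$ induce compatible maps $u_k:\partial_nF\to\partial_nF_k$.

**Proposition 6.1.** *The map of $G\times\Sigma_n$-spectra $\partial_nF\to\lim_k\partial_nF_k$ is an $\mathcal F_n$-equivalence.*

*Proof.* Fix an $H$-set $T$ of cardinality $n$. Consider the canonical map of $H$-functors
$$\gamma_k:\Sigma^{k\rho}\Sigma^\infty\Omega^{k\rho}C_TF\to C_TF_k.$$
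By (5) and Lemma 4.1, the map $\Omega^{k\rho}C_TF\to\Omega^\infty\Sigma^\infty\Omega^{k\rho}C_TF$ is a $P_n$-equivalence. By Theorem 4.2, $P_n\gamma_k$ therefore agrees with $(u_k)_T\wedge N_T$ up to an equivalence of sources.

We will show that, for large $k$, the map $\gamma_k$ is a split inclusion and $C_TF_{k+1}\to C_TF_k$ factors through it. This suffices. Indeed, the homotopy groups of $\partial_TF$ then inject into those of $\partial_TF_k$, and the tower of cokernels has zero transition maps. The Milnor sequence gives the result.

*Step 1: splitting the cube after looping.* Write $\mathcal X(S)=F(X\wedge S_+)$ for $S\subset T$, a cube under the projections. For nonempty $A\subset T$, let $\mathcal C_A$ be the cube whose value at $S$ is $C_AF(X)$ if $A\subset S$, and $*$ otherwise. There are maps of cubes
$$\mathcal C_A(S)\to\mathcal X(S\cap A)\to\mathcal X(S),$$
equivariant for the stabilizer of $A$. The first is the canonical map from the total fibre, and the second is induced by inclusion. They assemble to a map from the indexed wedge $\bigvee_A\mathcal C_A$.

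Embed the $H$-set of all such $A$ in a multiple $V$ of $\rho$. The Pontryagin–Thom collapse $S^V\to\bigvee_AS^V$ gives a map of cubes
$$\sigma:\prod_A\Omega^V\mathcal C_A\to\Omega^V\bigvee_A\mathcal C_A\to\Omega^V\mathcal X.$$

Consider the face consisting of the subsets of a nonempty $S$. On this face, $\mathcal C_A$ is trivial if $A\not\subset S$. It is constant in the directions $S\setminus A$ if $A\subsetneq S$. So only the factor $A=S$ contributes to the total fibre.

On that factor, $\sigma$ induces precomposition on $\Omega^VC_SF(X)$ with the collapse of $S^V$ onto a disc. The disc is centred at a point fixed by the stabilizer of $S$, so this is an equivalence. Thus $\sigma$ is an equivalence on the total fibre of every such face.

Induction on $|S|$, using the fibre sequences that define total fibres, now shows that $\Omega^{|S|}\sigma(S)$ is an equivalence. Hence, for large $k$,
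$$\Omega^{k\rho}\mathcal X\simeq\prod_A\Omega^{k\rho}\mathcal C_A.$$
This is natural in $X$ and compatible with further looping.

*Step 2: the transition maps.* The suspension spectrum of an indexed product splits, by the projections, as the indexed sum of the smash products of nonempty sets of factors. This can be checked on geometric fixed points, where it is the usual splitting.

The summand for a set $\mathcal U$ of subsets $A$ is constant in the directions outside $\bigcup\mathcal U$. Taking total fibres therefore gives an indexed sum
$$C_TF_k\simeq\bigvee_{\mathcal U:\ \bigcup\mathcal U=T}\Sigma^{k\rho}\Sigma^\infty\bigwedge_{A\in\mathcal U}\Omega^{k\rho}C_AF.$$
The map $\gamma_k$ is the inclusion of the summand $\mathcal U=\{T\}$.

The transition map respects this decomposition. On the summand $\mathcal U$ it factors through the diagonal $S^\rho\to S^{\rho\otimes\mathbb R[\mathcal U]}$. If $|\mathcal U|\ge2$, the complement of this diagonal is a nonzero multiple of the regular representation of the stabilizer of $\mathcal U$. It has a nonzero fixed vector, so the diagonal is equivariantly null. Thus the transition map factors through $\gamma_k$. ∎

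Let $\Delta\subset Y^{\wedge n}$ denote the fat diagonal. Equivariantly, it is the colimit of the spaces $Y^{\wedge\mathbf n/\lambda}$ over the non-discrete partitions $\lambda$ of $\mathbf n$. Indeed, each fixed-point space of $\Delta$ is the union of the subcomplexes indexed by the invariant partitions, and these subcomplexes are closed under intersection.

**Lemma 6.2.** *For finite pointed $G$-spaces $Y$, we have $\partial_n\Sigma^\infty R_Y\simeq(Y^{\wedge n}/\Delta)^\vee$. The counit $\Sigma^\rho R_{\Sigma^\rho Y}\to R_Y$ induces the $\rho$-suspension of the dual of the diagonal map*
$$S^\rho\wedge Y^{\wedge n}/\Delta\to(\Sigma^\rho Y)^{\wedge n}/\Delta.$$

*Proof.* For $E\in\mathrm{Sp}_{G,n}$, put $\Psi E(X)=(E\wedge X^{\wedge n}/\Delta)^{\Sigma_n}$.

The fibre of $\Theta E\to\Psi E$ is $(n-1)$-polynomial. It is enough to check this when $E$ is an orbit. In that case the description of $\Delta$ above builds the fibre from induced functors $N_S$ with $|S|<n$. In particular, $\Psi E$ is $n$-polynomial.

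Also $\Psi E(S_+)=0$ for $|S|<n$. By (2) and Proposition 5.2(c), there are no nonzero maps from $(n-1)$-polynomial functors to $\Psi E$. So for $F\in\mathcal D_G$,
$$\mathrm{map}(F,\Psi E)\simeq\mathrm{map}(D_nF,\Psi E)\simeq\mathrm{map}(D_nF,\Theta E)\simeq\mathrm{map}(\partial_nF,E).$$
For $F=\Sigma^\infty R_Y$, the left side is $(E\wedge Y^{\wedge n}/\Delta)^{G\times\Sigma_n}$. The complex $Y^{\wedge n}/\Delta$ is finite and $\Sigma_n$-free. So its dual lies in $\mathrm{Sp}_{G,n}$ and corepresents this functor of $E$.

Finally, the counit corepresents the assembly map $\Psi E(Y)\to\Omega^\rho\Psi E(\Sigma^\rho Y)$. That map is induced by the stated diagonal. ∎

**Proof of Theorem C.** *Part 1.* The case $n=1$ follows from the formula for $P_1$, so let $n\ge2$. Proposition 6.1 and Lemma 6.2 show that $\partial_n\mathrm{Id}$ is $\mathcal F_n$-equivalent to the dual of
$$\operatorname{colim}_k\Sigma^{-k\rho}\Sigma^\infty(S^{k\rho})^{\wedge n}/\Delta.$$
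This spectrum is the total cofibre of the diagram
$$\lambda\mapsto\Sigma^\infty S^{\infty\rho\otimes\overline{\mathbb R}[\mathbf n/\lambda]}$$
on the partition lattice. Here the bar denotes the reduced permutation representation, and the arrows go from coarser to finer partitions.

Restrict to a graph subgroup $\Gamma_T$. The value at the one-block partition is $\mathbb S$. Every other value is equivariantly contractible, because $\rho\otimes\overline{\mathbb R}[\mathbf n/\lambda]$ has a nonzero vector fixed by the stabilizer of $\lambda$ in $\Gamma_T$.

So the projection to the diagram concentrated at the one-block partition is an $\mathcal F_n$-equivalence. The total cofibre of that diagram is $\Sigma^\infty\Sigma|\Pi_n|^\diamond$. This proves $\partial_n\mathrm{Id}\simeq\mathcal K_n^\vee$.

The $H$-fixed points of $P_n^{\mathrm{cl}}\mathrm{Id}(X)$ form the ordinary Goodwillie tower of $X^H$, which converges when $X^H$ is simply connected [G2, G3]. Theorem A gives the convergence statement.

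*Part 2.* We use the fixed-point theorem of Arone and Brantner [AB, §1]. If the orbits of $T$ are not all isomorphic, then $\mathcal K_T^H$ is contractible. If $T=m\cdot H/L$ and $W=W_HL$, then $\mathrm{Aut}_H(T)=W\wr\Sigma_m$ and
$$\mathcal K_T^H\simeq(W\wr\Sigma_m)_+\wedge_{W\times\Sigma_m}\big(\mathcal K^H_{H/L}\wedge\mathcal K_m\big).$$
We also have $\Phi^H(\mathcal K_T^\vee)=(\mathcal K_T^H)^\vee$ and $(X^{\wedge T})^H=(X^L)^{\wedge m}$. Substituting these into (6) gives the formula.

*Part 3.* For an odd sphere $Y$, Arone and Mahowald [AM] prove that $\mathbb D^{\mathrm{cl}}_m(Y)$ is $p$-locally zero unless $m=p^j$. They also prove that its cohomology is then free over the subalgebra $A(j-1)$ of the Steenrod algebra, so it is $K(h)$-acyclic for $j>h$. The first claim now follows from part 2, since geometric fixed points detect zero.

For the second claim, let $N$ be the Frattini subgroup of $H$, so that $[H:N]\le p^r$. For $L<H$, the poset $\Pi_{H/L}^H$ is the open interval of subgroups between $L$ and $H$. If $N\not\le L$, the inequalities $M\le MN\ge LN$ contract this poset. So only subgroups $L\ge N$ contribute to the sum in part 2. For these, $m=p^j$ with $j\ge k-r>h$. ∎

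## 7. Dotto's tree

Let $J$ be a finite $G$-set with $n$ orbits. A functor is $J$-excisive if it takes Dotto's "$G$-strongly cocartesian" $J_+|_H$-cubes to cartesian cubes, for every $H$. We need three facts.

- In such a cube, $Y_U$ is the pushout of the spaces $Y_{U\cap o_+}$, for $o\in J/G$, under $Y_{U\cap\{+\}}$ [Do, Lemma 2.9].
- A $J$-excisive functor is classically $n$-excisive [Do, Proposition 2.15].
- The localization onto $J$-excisive functors is $P_J=\operatorname{colim}_kT_J^k$, where $T_JF(X)=\lim_{\emptyset\ne U\subset J_+}F(X\wedge\Lambda_U)$ for a particular such cube $\Lambda$ ([Do, Theorem 2.20]; see [HL, Theorem A] for $G$-categories).

The condition and the formula also make sense for $H$-functors, using the restrictions of the same cubes. The arguments below apply to these as well. The formula shows that $P_J$ commutes with finite limits, filtered colimits, $\Omega^\infty$ and every $P_m$.

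**Proof of Theorem D(1).** Let $Y$ be one of these cubes, and form $w_Y$ as in §3. By Lemma 3.1(b), it suffices to show that $w_Y(X)^K$ is $(n\,b(X)-c)$-connective.

This map measures how cocartesian the cube $U\mapsto\mathrm{Map}_*(Y_U,X)^K$ is, where $U$ runs over the $K$-invariant subsets of $J_+$. Split this cube into the two faces $+\notin U$ and $+\in U$.

By the first fact, each face is a fibre product, over its terminal vertex, of $n$ cubes indexed by the orbits $o$. The map from its punctured colimit to its terminal vertex is therefore a fibrewise join of $n$ maps. Each of these is a map between $(b(X)-c)$-connective spaces. So both faces are $(n\,b(X)-c)$-cocartesian, and hence so is the whole cube.

Together with the second fact, this gives maps of localizations $P_n^{\mathrm{cl}}\to P_J\to P_{n-1}^{\mathrm{cl}}$. They interleave the towers. ∎

The next lemma is essentially [Do, Proposition 2.42]. We include a short proof.

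**Lemma 7.1.** *Let $T$ be a finite $K$-set. If $T\in\mathcal A_n$, then $\Phi^KP_{nG}N_T=0$. Otherwise $\Phi^KN_T\to\Phi^KP_{nG}N_T$ is an equivalence.*

*Proof.* The functor $\Phi^KN_T$ is a smash product of $|T/K|$ linear functors. So it is classically homogeneous of degree $|T/K|$.

If $|T/K|<n$, apply D(1) to the smash product of $N_T$ with $\widetilde E\mathcal F$, where $\mathcal F$ is the family of proper subgroups of $K$. If $T$ is trivial with $n$ points, then $N_T$ is $nG$-excisive [Do, Proposition 2.25]. These are all the cases with $T\notin\mathcal A_n$.

Now let $T\in\mathcal A_n$, and write $J=nG=G_1\sqcup\dots\sqcup G_n$. By (S3), on $\Phi^K$ the map $N_T\to T_JN_T$ is given by smashing with
$$\mathbb S\to M=\lim_{\emptyset\ne U\subset(J/K)_+}\Sigma^\infty(\Lambda_U^{\wedge T})^K.$$
It suffices to show that $M$ is $1$-connective, since this map is then null.

For $U\subset J$, let $\pi U=\{i:U\cap G_i\ne\emptyset\}$. By [Do, Example 2.4],
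$$\Lambda_U\simeq\widetilde{\pi U},\qquad\Lambda_{U_+}\simeq\bigvee_{G_i\subset U}S^\rho.$$
Let $M''$ be the limit over the nonempty subsets $U$ that omit $+$. Since $\pi$ is a left adjoint, $M''$ can be computed over the nonempty subsets of $\mathbf n$. So $M''$ is $(|T/K|-n+1)$-connective.

The fibre of $M\to M''$ is the total fibre of an $n[G:K]$-dimensional cube of $|T|[G:K]$-connective spectra. Since $|T/K|\ge n$ and $|T|>n$, both $M''$ and this fibre are $1$-connective. ∎

**Proof of Theorem D(2).** Write $P'F$ for the pullback in the statement. We show that both maps
$$P_{nG}F\to P_{nG}P'F\leftarrow P'F$$
are equivalences.

All three constructions invert $F\to P_{n|G|}F$, by Corollary 3.5. So we may assume that $F$ is polynomial. They preserve finite limits and constant functors. Passing to fibres as in Theorem 5.4, we may assume that $F$ is reduced. By Proposition 4.3 and Theorem 4.2, it then suffices to treat spectrum-valued polynomial functors. By Proposition 5.2, it suffices to treat the induced functors $N_T$.

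By (S3), the effect of each construction on $\Phi^K$ depends only on the functor $\Phi^KF$. For an induced $N_T$, this is a finite sum of functors $\phi=\Phi^KN_S$, with $S$ a $K$-set.

The operator $P_n$ fixes $\phi$ if $|S|\le n$ and kills it otherwise. The operator $P^{\mathrm{cl}}_{n-1}$ fixes $\phi$ if $|S/K|<n$ and kills it otherwise. So $P'$ kills $\phi$ if $S\in\mathcal A_n$ and fixes it otherwise. By Lemma 7.1, $P_{nG}$ does the same. ∎

**Proof of Theorem D(3).** We claim that, for $n\ge1$, a polynomial $F\in\mathcal D_G$ satisfies $P_{nG}F=0$ if and only if $F\in\langle\mathcal A_n\rangle$.

The "if" direction follows from Lemma 7.1, because $\mathcal A_n$ is closed under restriction.

For the converse, $P_{nG}$ commutes with $D_m$, so we may assume $F=\Theta E$ with $E\in\mathrm{Sp}_{G,m}$. Let $\mathcal G$ be the family of graphs $\Gamma_T$ with $T\in\mathcal A_n$ and $|T|=m$. Then $\Theta(E\mathcal G_+\wedge E)$ lies in $\langle\mathcal A_n\rangle$. By (6), the geometric fixed points of the cofibre $F''=\Theta(\widetilde E\mathcal G\wedge E)$ are built from functors $\Phi^KN_T$ with $T\notin\mathcal A_n$. So $F''\simeq P_{nG}F''=0$, which proves the claim.

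Apply the claim to the fibre of $F\to P_{nG}F$, and use (2). It follows that a polynomial $F$ is $nG$-excisive if and only if $\mathrm{cr}_TF=0$ for all $T\in\mathcal A_n$.

A functor is $nG$-homogeneous when it is $nG$-excisive and $P_{(n-1)G}F=0$. Such functors are polynomial. They are therefore exactly the polynomial objects of $\langle\mathcal A_{n-1}\rangle$ whose cross effects vanish on $\mathcal A_n$.

The word "polynomial" can be dropped here by Proposition 5.2(b), because $\mathcal A_n$ contains every $T$ with $|T|>n|G|$. Proposition 5.2(a) finishes the proof. ∎

**Proof of Theorem D(4).** Let $G=C_4$, with generator $\gamma$ and subgroup $H=C_2$. Let $Q=\operatorname{colim}_k\Omega^k\Sigma^k$ be naive stabilization, which commutes with fixed points. Define
$$F(X)=Q\big(G_+\wedge_H(\widetilde EH\wedge X\wedge X)\big),$$
where $H$ interchanges the two copies of $X$. This is a homotopy functor in Dotto's sense. Its fixed points are
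$$F(X)^e\simeq*,\qquad F(X)^H\simeq Q(X^e\vee X^e),\qquad F(X)^G\simeq*.$$
So $F$ is classically $1$-excisive, and hence $2G$-excisive by D(1). It has order $\ge2$, so $P_GF\simeq P_1F\simeq*$. Thus $F$ is $2G$-homogeneous.

Now $\pi_1F(S^1)^H=\mathbb Z^2$, and $\gamma$ interchanges the two summands. If $F(S^1)$ were the infinite loop space of a genuine $G$-spectrum, the double coset formula would give
$$\mathrm{res}^G_H\,\mathrm{tr}_H^G=1+\gamma\ne0$$
on this group. But this composite factors through $\pi_1F(S^1)^G=0$. ∎

## 8. Other source categories

Let $\mathcal C$ be any pointed $G$-category with finite $G$-colimits, such as all pointed $G$-spaces or $G$-spectra. Formula (1) defines $P_nF$ for $G$-functors from $\mathcal C$ to spaces or spectra.

**Corollary 8.1.** *For these functors, $P_n$ is a left exact localization onto the $n$-polynomial functors, and its tower is interleaved with the classical tower. Theorem 4.2, Proposition 4.3 and Theorem D(1)–(2) remain true.*

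*Proof.* For an $H$-object $X$ of $\mathcal C$, define $F_X(A)=F(X\wedge A)$ on finite pointed spaces. The operations $F\mapsto F_X$ jointly detect equivalences. They commute with limits, colimits, $\Sigma^V$, $\Omega^V$, $\tau_n^A$ and $T_J$. Each assertion reduces to the statement that a natural map built from these operations is an equivalence, under hypotheses of the same form. It therefore follows from the corresponding assertion for the functors $F_X$. ∎
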